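\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\J}{\mathcal J}

\title{The non-commutative Positivstellensatz for $\mathbb{CP}^n$\\ by induction on the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmitt and Sch\"otz proved that a $\mathrm U(1)$-invariant Hermitian element of the Weyl algebra in at least two modes, if it is positive semidefinite on the eigenspace $N=t$ of the number operator ($t\ge0$), is a sum of Hermitian squares of invariant elements modulo $N-t$. We give a one-page proof from the commutation relations. Stated for matrices, the theorem at level $t$ follows from the theorem at level $t-1$. Just below level $0$ the quadratic Casimir element is negative, so every Hermitian matrix is a sum of squares there.
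\end{abstract}

\section{The theorem and what is new}

Fix an integer $n\ge1$ and a real $\hbar>0$. Let $\mathcal P_\hbar$ be the $*$-algebra of polynomials in $z_0,\dots,z_n,\bar z_0,\dots,\bar z_n$, with complex conjugation and the Wick product
\[
f\star g=\sum_{K\in\mathbb N_0^{n+1}}\frac{\hbar^{|K|}}{K!}\,(\partial_{\bar z}^Kf)(\partial_z^Kg).
\]
It acts on the Fock space $\CC[z_0,\dots,z_n]$, with $\langle z^K,z^L\rangle=\delta_{KL}\hbar^{|K|}K!$, by the $*$-representation $\pi(z^K\bar z^L)=\hbar^{|L|}z^K\partial_z^L$. The $\mathrm U(1)$-invariant subalgebra $\mathcal A$ is spanned by the $z^K\bar z^L$ with $|K|=|L|$. Put $\J=\sum_jz_j\bar z_j$.

A \emph{state} is a Hermitian linear functional $\omega$ on $\mathcal A$ with $\omega(1)=1$ and $\omega(f)\ge0$ whenever $\pi(f)\ge0$. It is a \emph{$\mu$-eigenstate} if $\omega((\J-\mu)\star(\J-\mu))=0$.

\begin{theorem}[Schmitt--Sch\"otz \cite{SS}]\label{thm:SS}
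For real $\mu\ge0$ and $f=f^*\in\mathcal A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\omega(f)\ge0$ for every $\mu$-eigenstate $\omega$.
\item[(b)] $\langle\psi,\pi(f)\psi\rangle\ge0$ whenever $\pi(\J)\psi=\mu\psi$.
\item[(c)] $f=\sum_{s=1}^m g_s^*\star g_s+(\J-\mu)\star h$ for some $g_1,\dots,g_m\in\mathcal A$ and $h=h^*\in\mathcal A$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{SS}, in both of its formulations (Theorem~4.7 and the introduction there). It needs neither strict positivity nor denominators, unlike Schm\"udgen's earlier Positivstellens\"atze for the full Weyl algebra and for enveloping algebras \cite{S1,S2}.

\paragraph{The previous proof.}
The proof in \cite{SS} is the only one we know of. It has four parts.
\begin{enumerate}
\item The reduced algebra is identified with a matrix algebra or with zero, and generators of the kernel of the reduction are found (Propositions~3.1, 3.2, 4.10 and Corollary~4.3).
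\item Haar averages over $\mathrm U(n+1)$ are computed and are turned into finite sums by Carath\'eodory's theorem (5.1--5.7).
\item For $\mu/\hbar\notin\mathbb N_0$, the average of a specially chosen square is evaluated by Vandermonde's identity and found to be negative (5.8--5.9).
\item For $\mu/\hbar\in\mathbb N_0$, a second average, an alternating binomial sum and polarization place the kernel in the support ideal of the quadratic module (5.10--5.11).
\end{enumerate}

\paragraph{What is new.}
We replace all four parts by one induction, which covers integral and non-integral levels together. There is no averaging, convexity theorem, binomial identity or support ideal, and we never determine the image or the kernel of the representation on the eigenspace. Apart from the definition of the Weyl algebra and its Fock representation, the induction uses only that a positive semidefinite complex matrix has a square root. It proves a matrix-valued statement, and it constructs the certificate with a degree bound independent of $n$. Neither of these is stated in \cite{SS}.

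\paragraph{Sources of the ideas.}
Lowering the level until something positive becomes negative is the classical ladder argument for the harmonic oscillator. Passing between levels with creation and annihilation operators is an instance of the translation principle; see \cite{MV} for torus invariants in Weyl algebras. The insertion of $\sum_ja_ja_j^*$ in Step~3 below is a degree-one counterpart of the averaged insertion in \cite[Lemma~5.10]{SS}. No result of these papers is used.

\section{The proof}

Let $W$ be the Weyl algebra, the unital complex $*$-algebra with generators $a_0,\dots,a_n$ and relations $[a_i,a_j]=0$, $[a_i,a_j^*]=\delta_{ij}$. The monomials $(a^*)^Ka^L$ form a basis. For $N=\sum_ja_j^*a_j$ the relations give
\begin{equation}\label{eq:ccr}
Na_j=a_j(N-1),\qquad Na_j^*=a_j^*(N+1),\qquad \sum_ja_ja_j^*=N+n+1 .
\end{equation}
Let $A$ be the $*$-algebra of elements commuting with $N$. By \eqref{eq:ccr}, it is spanned by the monomials with $|K|=|L|$, and it contains $a_i^*Aa_j$ and $a_iAa_j^*$.

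The algebra $W$ acts on $\CC[x_0,\dots,x_n]$, with $\langle x^K,x^L\rangle=\delta_{KL}K!$, by $a_j=\partial/\partial x_j$ and $a_j^*=x_j$. For real $t$ let $E_t=\ker(N-t)$. This is the space of homogeneous polynomials of degree $t$ if $t\in\mathbb N_0$, and it is zero otherwise.

For a matrix $X$ over $W$, the adjoint is $(X^*)_{pq}=(X_{qp})^*$. Elements of $W$ multiply matrices entrywise. Call $F\in M_r(A)$ \emph{$t$-positive} if $F=F^*$ and $\langle\psi,F\psi\rangle\ge0$ for all columns $\psi\in E_t^{\,r}$. If $E_t=0$, every Hermitian $F$ is $t$-positive.

\begin{theorem}\label{thm:matrix}
Let $t>-n-1$ be real and let $r\ge1$. Every $t$-positive $F\in M_r(A)$ can be written as
\[
F=G^*G+(N-t)R,
\]
where $G$ is a rectangular matrix over $A$ and $R\in M_r(A)$.
\end{theorem}

\begin{proof}
For matrices over $A$, write $\equiv$ for entrywise congruence modulo the two-sided ideal $(N-t)A$ of $A$. It suffices to obtain $F\equiv\sum_s\lambda_sG_s^*G_s$, a finite sum with $\lambda_s>0$ and $G_s$ over $A$, since we can stack the matrices $\sqrt{\lambda_s}\,G_s$ to form $G$.

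Step~1 proves the theorem for $-n-1<t<0$, in particular for $-1\le t<0$. For $t\ge0$, Steps~2 and~3 deduce level $t$ from level $t-1$, for all $r$ at once. The theorem then follows by induction.

\medskip\noindent\emph{Step 1: negative levels.}
Let $-n-1<t<0$ and put $c_{ij}=a_i^*a_j-\frac{t}{n+1}\delta_{ij}\in A$. By \eqref{eq:ccr},
\[
\sum_{i,j}(a_i^*a_j)^*(a_i^*a_j)=\sum_ja_j^*(N+n+1)a_j=N(N+n).
\]
This gives the Casimir identity
\begin{equation}\label{eq:cas}
\sum_{i,j}c_{ij}^*c_{ij}=N(N+n)-\frac{2tN}{n+1}+\frac{t^2}{n+1}\equiv\frac{n\,t\,(t+n+1)}{n+1}=:-\gamma ,
\end{equation}
and $\gamma>0$. So every Hermitian $F$ satisfies
\[
4F=(F+1)^2-(F-1)^2\equiv(F+1)^2+\frac1\gamma\sum_{i,j}\bigl(c_{ij}(F-1)\bigr)^*\bigl(c_{ij}(F-1)\bigr).
\]

\medskip\noindent\emph{Step 2: going down one level.}
Let $t\ge0$. Let $D$ be the $(n+1)r\times r$ matrix obtained by stacking $a_0I_r,\dots,a_nI_r$. Then $D^*D=NI_r$ and $ND=D(N-1)$. We claim that
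\begin{equation}\label{eq:down}
F\equiv C+D^*HD
\end{equation}
for a positive semidefinite $C\in M_r(\CC)$ and a $(t-1)$-positive $H\in M_{(n+1)r}(A)$.

If $t>0$, take $C=0$ and $H=t^{-2}DFD^*$. Then $D^*HD=t^{-2}NFN\equiv F$. The matrix $H$ is $(t-1)$-positive because each $a_j^*$ maps $E_{t-1}$ into $E_t$ and $\langle\psi,H\psi\rangle=t^{-2}\langle D^*\psi,FD^*\psi\rangle$.

If $t=0$, note that every basis monomial of $A$ other than $1$ lies in some $a_i^*Aa_j$. Hence $F=C+D^*HD$ with $C$ constant and $H$ over $A$. Taking Hermitian parts, we may assume that $C$ and $H$ are Hermitian. Since $D$ kills $E_0^{\,r}=\CC^r$, the $0$-positivity of $F$ says that $C\ge0$. Since $E_{-1}=0$, the matrix $H$ is $(-1)$-positive.

\medskip\noindent\emph{Step 3: coming back up.}
By the theorem at level $t-1$, we have $H=B^*B+(N-t+1)S$ with $B$ and $S$ over $A$. Put $X=BD$. From $ND=D(N-1)$ we get
\[
D^*HD=X^*X+D^*SD\,(N-t)\equiv X^*X .
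\]
The entries of $X$ need not lie in $A$, but those of $a_j^*X$ do. Since $NX=X(N-1)$,
\[
\sum_j(a_j^*X)^*(a_j^*X)=X^*(N+n+1)X=X^*X\,(N+n)\equiv(t+n)X^*X .
\]
As $t+n>0$, \eqref{eq:down} becomes the required expression
\[
F\equiv\bigl(C^{1/2}\bigr)^2+\frac1{t+n}\sum_j(a_j^*BD)^*(a_j^*BD).\qedhere
\]
\end{proof}

It remains to translate the notation.

\begin{proof}[Proof of Theorem~\ref{thm:SS}]
The elements $a_j=\hbar^{-1/2}\bar z_j$ of $\mathcal P_\hbar$ satisfy the relations of $W$, and $(a^*)^K\star a^L=\hbar^{-(|K|+|L|)/2}z^K\bar z^L$. This identifies $\mathcal P_\hbar$ with $W$, $\mathcal A$ with $A$, and $\J$ with $\hbar N$. The substitution $x_j=\hbar^{-1/2}z_j$ identifies the two Fock representations. Put $t=\mu/\hbar$.

(a)$\Rightarrow$(b). For a unit vector $\psi\in E_t$, the functional $g\mapsto\langle\psi,g\psi\rangle$ is a $\mu$-eigenstate.

(b)$\Rightarrow$(c). Theorem~\ref{thm:matrix} with $r=1$ gives $f=\sum_sg_s^*g_s+(N-t)R$, where the $g_s$ are the entries of the column $G$. Taking Hermitian parts gives (c) with $h=(R+R^*)/(2\hbar)$.

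(c)$\Rightarrow$(a). A $\mu$-eigenstate $\omega$ is nonnegative on Hermitian squares. By the Cauchy--Schwarz inequality, $|\omega((N-t)h)|^2\le\omega((N-t)^2)\,\omega(h^*h)=0$. Hence $\omega(f)\ge0$.
\end{proof}

\section{Remarks}

\paragraph{A degree bound.}
Let $\deg$ denote the largest total degree of a matrix entry in the $a_j$ and $a_j^*$. Step~1 gives $\deg G\le\deg F+2$. In Step~2 we have $\deg H\le\deg F+2$, and in Step~3 we have $\deg(a_j^*BD)\le\deg B+2$. For $t\ge0$ these two steps are used $\lfloor t\rfloor+1$ times. So in Theorem~\ref{thm:SS}(c) one can take
\[
\deg g_s\le\deg f+4\lfloor\mu/\hbar\rfloor+6 .
\]
We do not claim that this is optimal.

\paragraph{An example.}
Let $n=1$ and $t=0$. The element $-a_0^*a_0$ vanishes on $E_0$, so it is $0$-positive. Take the elements $c_{ij}=a_i^*a_j+\frac12\delta_{ij}$ of level $-1$ and put $g_{lij}=a_l^*c_{ij}a_0\in A$. Then \eqref{eq:ccr} and the first equality in \eqref{eq:cas} give
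\[
2\sum_{l,i,j}g_{lij}^*g_{lij}=a_0^*a_0\,(N+1)(2N^2-1)\equiv-a_0^*a_0 \pmod{NA}.
\]

\paragraph{The hypothesis $n\ge1$.}
It ensures that $[-1,0)$ lies in the range of Step~1, that $\gamma>0$, and that $t+n>0$ at $t=0$. It cannot be dropped. For $n=0$ we have $A=\CC[N]$ and $A/(N-t)A=\CC$, where $-1$ is not a sum of Hermitian squares, although $-1$ is $t$-positive for every $t\notin\mathbb N_0$.

\end{document}
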